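# The Exact Conditions for Assortative Matching under Random Search

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize the technologies for which random search with Nash bargaining yields positive assortative matching, whatever the type distributions and search frictions. For smooth increasing output, every two-population steady state is assortative if and only if output and its two marginal products are log-supermodular. The further condition of Shimer and Smith (2000), log-supermodularity of the cross-partial, is not needed. The characterization extends to output that is neither smooth nor monotone. Outside the steady state the cross-partial condition returns: adding it gives the necessary and sufficient condition for sorting at every date of every equilibrium. Some technologies therefore sort every steady state but fail to sort in transition.

## 1 Introduction

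In a frictionless market with transferable utility, matching is positively assortative for all type distributions exactly when output $f$ is supermodular (Becker, 1973). Under directed search, the exact condition is root-supermodularity (Eeckhout and Kircher, 2010). Under random search with discounting, the standard result gives only sufficient conditions. Shimer and Smith (2000) obtain sorting when $f$ is supermodular, its marginal products $f_1,f_2$ and its cross-partial $f_{12}$ are log-supermodular, and a boundary condition holds. Bonneton and Sandmann (2026) carry the same list over to two populations and to non-stationary markets.

We give necessary and sufficient conditions, both in and out of steady state. For smooth increasing output they are as follows.

| Matching is positively assortative in | if and only if these are log-supermodular |
|---|---|
| every steady state | $f,\ f_1,\ f_2$ |
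| every equilibrium, at every date | $f,\ f_1,\ f_2,\ f_{12}$ |

**Steady States.** Theorem 1 applies to continuous output and assumes no monotonicity. Every steady state is assortative if and only if $f$ is supermodular and log-supermodular, and output with one partner, net of a fraction of output with another, is single-peaked in own type. No restriction on the curvature of $f_{12}$ appears. For example, $f(x,y)=1-|x-y|^\gamma$ sorts every steady state for each $\gamma\ge1$, whereas the Shimer–Smith conditions hold only for $\gamma=2$.

The existing proofs exclude holes in matching sets by showing that surplus is single-peaked, which is more than sorting requires. We instead show that a hole in one agent's matching set forces a hole in the matching set of a rejected partner. The Bellman equations of the two sides cannot support both holes at once.

**Non-Stationary Markets.** This argument uses stationarity, and its conclusion fails without it. Theorem 2 shows that log-supermodularity of $f_{12}$ is exactly what must be added for sorting to hold at every date. Sufficiency rests on a new bound on the two sides' joint outside options, which removes the need for boundary conditions or non-empty matching sets. The cross-partial condition is also necessary for match probabilities to be single-peaked under all distributions of match-specific shocks (Proposition 3).

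**Related literature.** Chade, Eeckhout and Smith (2017) survey sorting under search. Shimer and Smith (2000) accompany their theorem with examples, which they summarize as showing that their conditions are necessary. Examples can show that some technologies outside a class fail to sort, but not that all do. Our results show that the condition on $f_{12}$ can be deleted from their theorem, including in their one-population model. Eeckhout and Kircher (2010) emphasize the role of log-supermodular output in random search. We know of no earlier necessary and sufficient condition for this model.

With explicit search costs in place of discounting, supermodularity alone gives sorting (Atakan, 2006; see Atakan, Richter and Tsur, 2024, for two populations). Those results exploit the fact that all types have the same expected surplus. Our steady-state proof shares their idea of comparing expected surpluses across types, although under discounting these are no longer equal. The mimicking inequality used in Section 4 is due to Shimer and Smith (2000) and, outside the steady state, to Bonneton and Sandmann (2026). Lemma 6 includes the one-dimensional form of non-negative cross-curvature from optimal transport (see Figalli, Kim and McCann, 2011).

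With non-transferable utility, Bonneton and Sandmann (2025) show that the steady-state conditions of Smith (2006) need not deliver sorting in non-stationary markets. Bonneton and Sandmann (2026) find no such gap under Nash bargaining. Our two theorems show that there is one. It was hidden because the Shimer–Smith conditions are stronger than steady states require.

### 1.1 A stripped-down model

Suppose that all searchers on side $X$ have type $w$ and all searchers on side $Y$ have type $z$. Other types are present in negligible numbers. The steady-state values of search are then

$$V(x)=p\,[f(x,z)-W(z)]_+,\qquad W(y)=q\,[f(w,y)-V(w)]_+, \tag{1}$$

where $p,q\in[0,1)$ increase with the rates at which the two sides meet partners. A pair matches if its surplus $S(x,y)=f(x,y)-V(x)-W(y)$ is non-negative.

Two extreme cases produce our conditions. If $q=0$, then $x$ accepts $y$ when $f(x,y)/f(x,z)\ge p$. Sorting for every $p$ and $z$ requires this ratio to increase in $x$ when $y>z$, which is log-supermodularity.

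If instead $p\to1$, type $z$ is in excess supply and $W(z)\to0$. Surplus becomes

$$f(x,y)-f(x,z)-q\,[f(w,y)-f(w,z)]_+ .$$

Among the partners whom $w$ accepts, type $x$ now ranks by $f(x,\cdot)-q f(w,\cdot)$. A dip in this function opens a hole in $x$'s matching set.

Theorem 1 says that these markets are the worst case. A technology that sorts every steady state with one type on each side sorts all steady states.

## 2 The Model

We use the two-population model of Bonneton and Sandmann (2026). Match-specific shocks are absent until Section 4.3. Proofs not given in the text are in the appendix.

### 2.1 Surplus and Matching Sets

Populations $X$ and $Y$ have types in $[0,1]$. Output $f$ is continuous on $[0,1]^2$ and positive on $(0,1)^2$. We call $f$ *smooth* if $f\in\mathcal C^2([0,1]^2)$ and $f_{12}>0$.

A function $g$ is *log-supermodular* if $g(x_1,y_1)g(x_2,y_2)\ge g(x_1,y_2)g(x_2,y_1)$ whenever $x_1<x_2$ and $y_1<y_2$. A function $h$ of one variable has a *dip* if $h(u_2)<\min\{h(u_1),h(u_3)\}$ for some $u_1<u_2<u_3$. Otherwise it is *single-peaked*.

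Let $V_t$ and $W_t$ be the values of search on the two sides. Surplus is $S_t(x,y)=f(x,y)-V_t(x)-W_t(y)$. A pair matches upon meeting if it belongs to $M_t=\{(x,y):S_t(x,y)\ge0\}$, and divides surplus in fixed positive shares $\alpha^X+\alpha^Y=1$. The *matching sets* are the sections $M_t^X(x)=\{y:(x,y)\in M_t\}$ and $M_t^Y(y)=\{x:(x,y)\in M_t\}$.

**Definition 1.** There is *positive assortative matching* (PAM) at date $t$ if every matching set is an interval, possibly empty, and $M_t$ is a lattice: for $x_1<x_2$ and $y_1<y_2$,
$$(x_1,y_2),(x_2,y_1)\in M_t\quad\Longrightarrow\quad (x_1,y_1),(x_2,y_2)\in M_t .$$

Shimer and Smith (2000) define PAM by the lattice property alone. For smooth output, the choice of definition does not affect our theorems (Remark 1).

### 2.2 Search Pools and Values of Search

The unmatched have densities $\mu_t^X,\mu_t^Y$. Any agent in $X$ meets type $y$ at rate $\lambda_t\mu_t^Y(y)$, and symmetrically for $Y$. Total meeting rates are locally integrable in time. Matched agents leave and new agents enter at rates $\eta_t^X,\eta_t^Y\ge0$, so that
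$$\dot\mu_t^X(x)=\eta_t^X(x)-\lambda_t\mu_t^X(x)\int_{M_t^X(x)}\mu_t^Y(y)\,dy ,$$
and symmetrically for $Y$. A *market* specifies $\lambda_t\ge 0$, the entry rates and the initial pools.

Choose time units so that the discount rate is one, and define the *effective pools*
$$a_t(dw)=\alpha^Y\lambda_t\mu_t^X(w)\,dw,\qquad b_t(dz)=\alpha^X\lambda_t\mu_t^Y(z)\,dz .$$
An *equilibrium* consists of pools that obey their laws of motion and bounded measurable values that satisfy the Bellman equations

$$V_t(x)=\int_t^\infty e^{t-\tau}\!\int S_\tau(x,z)_+\,b_\tau(dz)\,d\tau,\qquad W_t(y)=\int_t^\infty e^{t-\tau}\!\int S_\tau(w,y)_+\,a_\tau(dw)\,d\tau. \tag{2}$$

In a *steady state* nothing depends on time, and

$$V(x)=\int S(x,z)_+\,b(dz),\qquad W(y)=\int S(w,y)_+\,a(dw). \tag{3}$$

We write $|\nu|$ for the mass of a measure $\nu$.

**Lemma 1 (Pools as primitives).** *For any finite measures $a,b$ on $[0,1]$, system (3) has a unique bounded solution. The solution is continuous, and it converges uniformly when $(a,b)$ converges weakly. If $a$ and $b$ have positive continuous densities, it is a steady state of some market.*

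In Shimer and Smith (2000), populations are fixed and matches dissolve at a rate $\delta>0$. Flow values again satisfy (3), with $a$ and $b$ rescaled by a constant. Any pair of pools is then a steady state for the population density $\mu^X(x)\big[1+(\lambda/\delta)\int_{M^X(x)}\mu^Y\big]$ and its counterpart on side $Y$. Theorem 1 therefore holds for the two-population version of that model as well. Their one-population model is the case of symmetric $f$ and $a=b$.

## 3 Steady States: Which Technologies Sort?

### 3.1 The Characterization

The stripped-down model suggests two conditions.

**(A)** $f$ is supermodular and log-supermodular.

**(B)** For every $q\in[0,1)$, the functions $f(\cdot,y)-qf(\cdot,z)$ and $f(x,\cdot)-qf(w,\cdot)$ are single-peaked for all types $x,w,y,z$.

**Theorem 1 (Steady-state sorting).** *There is PAM in every steady state of every market if and only if $f$ satisfies (A) and (B).*

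The theorem holds for any fixed bargaining shares. Reversing the order on one side shows that matching is negatively assortative in every steady state if and only if $f$ is submodular, log-submodular and satisfies (B).

For smooth output, both conditions can be read off derivatives.

**Lemma 2 (Smooth output).** *If $f$ is smooth, then (A) and (B) are respectively equivalent to:*

**(A′)** $f f_{12}\ge f_1f_2$;

**(B′)** *$f_1/f_{12}$ is non-increasing in $x$, and $f_2/f_{12}$ is non-increasing in $y$.*

Condition (B′) says that absolute advantage does not grow relative to comparative advantage as one's own type rises. When $f_1>0$, its first half says that $\partial_y\log f_1$ is non-decreasing in $x$. This gives the first row of the table.

**Corollary 1 (Increasing output).** *Let $f$ be smooth, with $f_1,f_2>0$ on $(0,1)^2$. There is PAM in every steady state if and only if $f$, $f_1$ and $f_2$ are log-supermodular.*

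For smooth output, the Shimer–Smith hypotheses imply (A′) and (B′) without any use of their condition on $f_{12}$ (Appendix A.2). The following technologies lie outside their class.

**Example 1 (Mismatch losses).** Let $f(x,y)=1-|x-y|^\gamma$ with $\gamma\ge1$. Output is a concave, hence log-concave, function of $x-y$, so (A) holds. For $\gamma>1$, the derivative of $f(\cdot,y)-qf(\cdot,z)$ has the sign of $(y-x)-q^{1/(\gamma-1)}(z-x)$, which decreases in $x$. For $\gamma=1$, the function rises up to $x=y$ and then falls. Thus (B) holds and every steady state is assortative.

**Example 2 (The level of output).** Let $f(x,y)=K+x+y+xy$ with $K\ge0$. Then (B′) holds and $ff_{12}-f_1f_2=K-1$. Every steady state is assortative if and only if $K\ge1$. The Shimer–Smith boundary condition fails for every $K$.

Necessity in Theorem 1 follows from the stripped-down model and Lemma 1 (Appendix A.3). The next two subsections prove sufficiency. Throughout, we use that reversing the order of both type spaces preserves (A), (B) and PAM.

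### 3.2 Convex Matching Sets

Condition (B) compares a partner with one alternative. It extends to any mixture of alternatives that all lie on the same side of that partner.

**Lemma 3 (One-sided mixtures).** *Let $f$ be supermodular and satisfy (B). If $\nu$ is a finite measure on $[y,1]$ or on $[0,y]$, then*
$$L(x)=f(x,y)-\int[f(x,z)-f(x,y)]\,\nu(dz)$$
*is single-peaked.*

*Proof.* By reversal, let $\nu$ be a measure on $[y,1]$. Take $x_1<x_2<x_3$ with $L(x_3)>L(x_2)$. Write $D(z)=f(x_2,z)-f(x_1,z)$ and $E(z)=f(x_3,z)-f(x_2,z)$. Since $E$ is non-decreasing,
$$E(y)>\int[E(z)-E(y)]\,d\nu\ge0 .$$

Let $z\ge y$ and $0\le q<E(y)/E(z)$, where the upper bound is at most one. The function $f(\cdot,y)-qf(\cdot,z)$ rises strictly from $x_2$ to $x_3$, so (B) gives $D(y)\ge qD(z)$. Taking $q=0$ and then $q\uparrow E(y)/E(z)$ yields $D(y)\ge0$ and $D(z)\le D(y)E(z)/E(y)$. Hence
$$\int[D(z)-D(y)]\,d\nu\le\frac{D(y)}{E(y)}\int[E(z)-E(y)]\,d\nu\le D(y),$$
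which says that $L(x_2)\ge L(x_1)$. ∎

Mixtures on both sides of $y$ can create a dip. The next proposition shows that, in a steady state, such a dip never produces a hole.

**Proposition 1 (Convexity).** *If $f$ is supermodular and satisfies (B), then every matching set in every steady state is an interval.*

*Proof.* Fix $(x,y)$ with $S(x,y)<0$. Let $b^+$ and $b^-$ be the restrictions of $b$ to the parts of $M^X(x)$ above and below $y$. Let $a^+$ and $a^-$ be the restrictions of $a$ to the parts of $M^Y(y)$ above and below $x$. Set
$$v^\pm=\int S(x,z)\,b^\pm(dz),\qquad u^\pm=\int S(w,y)\,a^\pm(dw).$$
These are non-negative, and (3) gives $V(x)=v^++v^-$ and $W(y)=u^++u^-$.

*Step 1: a basic inequality.* Define
$$T(w)=S(w,y)-S(x,y),\qquad \Delta(w,z)=f(w,z)-f(x,z)-f(w,y)+f(x,y).$$
By the definition of surplus,
$$V(w)=V(x)+f(w,y)-f(x,y)-T(w),\qquad S(w,z)=S(x,z)+T(w)+\Delta(w,z).$$
For any measure $0\le\beta\le b$, equation (3) implies $V(w)\ge\int S(w,z)\,d\beta$. Substituting the two identities gives

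$$(1+|\beta|)\,T(w)\le V(x)-\int S(x,z)\,d\beta+f(w,y)-f(x,y)-\int\Delta(w,z)\,d\beta. \tag{4}$$

Let $L^\pm$ be the single-peaked function of Lemma 3 with $\nu=b^\pm$. Then
$$L^\pm(w)-L^\pm(x)=f(w,y)-f(x,y)-\int\Delta(w,z)\,db^\pm .$$

*Step 2: one hole forces another.* Suppose that $M^Y(y)$ contains types $w_-<x<w_+$. Then $T(w_\pm)>0$.

Apply (4) at $w_-$ with $\beta=b^++b^-$. The first two terms on the right cancel, and supermodularity gives $\Delta(w_-,z)\ge0$ for $z<y$. Hence $L^+(w_-)>L^+(x)$. Since $L^+$ is single-peaked, $L^+(w)\le L^+(x)$ for every $w>x$. Applying (4) with $\beta=b^+$ now gives

$$(1+|b^+|)\,T(w)\le v^-\qquad\text{for all }w>x. \tag{5}$$

The reversed argument, starting from $w_+$, gives

$$(1+|b^-|)\,T(w)\le v^+\qquad\text{for all }w<x. \tag{6}$$

Evaluating (5) and (6) at $w_\pm$ shows that $v^->0$ and $v^+>0$. In particular, $M^X(x)$ contains types on both sides of $y$.

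*Step 3: the two holes are incompatible.* Since $S(w,y)\le T(w)$, integrating (5) against $a^+$ and (6) against $a^-$ yields
$$(1+|b^+|)\,u^+\le|a^+|\,v^-,\qquad(1+|b^-|)\,u^-\le|a^-|\,v^+ .$$
By Step 2, the same reasoning applies with the populations interchanged. It gives $u^\pm>0$ and
$$(1+|a^+|)\,v^+\le|b^+|\,u^-,\qquad(1+|a^-|)\,v^-\le|b^-|\,u^+ .$$
Multiplying the four inequalities and cancelling $u^+u^-v^+v^->0$ leaves
$$(1+|a^+|)(1+|a^-|)(1+|b^+|)(1+|b^-|)\le|a^+|\,|a^-|\,|b^+|\,|b^-|,$$
which is impossible. Thus $M^Y(y)$ is an interval, and symmetrically so is $M^X(x)$. ∎

### 3.3 The Lattice Property

Log-supermodularity of output takes the place of the usual boundary condition. It ensures that two agents who accept only partners ranked above each other cannot have outside options worth more than their joint output.

**Proposition 2 (Lattice).** *Under (A) and (B), $M$ is a lattice in every steady state.*

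*Proof.* By reversal, it suffices to rule out $(x,z_0),(w_0,y)\in M$ with $w_0>x$, $z_0>y$ and $S(x,y)<0$. In that case Proposition 1 gives $M^X(x)\subset(y,1]$ and $M^Y(y)\subset(x,1]$. In the notation of its proof, $a^-=b^-=0$.

Write $F=f(x,y)$, $g(w)=f(w,y)-F$ and $k(z)=f(x,z)-F$. For $w\in M^Y(y)$, inequality (4) with $\beta=b^+$ gives

$$0\le S(w,y)<T(w)\le g(w)-\int\Delta(w,z)\,db^+ . \tag{7}$$

Since $\Delta(w,z)\ge0$ for $w>x$ and $z>y$, we have $g>0$ on $M^Y(y)$. Symmetrically, $k>0$ on $M^X(x)$.

For $w>x$ and $z>y$, log-supermodularity can be written as $F\Delta(w,z)\ge g(w)k(z)$. Evaluating this at $(w_0,z_0)$ shows that $F>0$. Define
$$r=\frac1F\int k\,db^+\ge0,\qquad s=\frac1F\int g\,da^+\ge0 .$$
Then (7) implies $0\le S(w,y)<g(w)(1-r)$ on $M^Y(y)$. This set is non-empty, so $r<1$. Integrating against $a^+$ gives $W(y)\le Fs(1-r)$. Symmetrically, $s<1$ and $V(x)\le Fr(1-s)$. Therefore
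$$S(x,y)\ge F\,[1-s(1-r)-r(1-s)]=F\,[rs+(1-r)(1-s)]\ge0,$$
a contradiction. ∎

Propositions 1 and 2 prove sufficiency in Theorem 1. They hold for arbitrary finite measures $a$ and $b$, including those with atoms.

## 4 Sorting Outside the Steady State

In a steady state, an agent's outside option is built from partners whom she accepts today. That is why one hole forces another. In a non-stationary market, it may be built from partners whom she will accept only later. A third condition is then needed.

**(C)** $f_{12}$ is log-supermodular.

**Theorem 2 (Sorting at every date).** *Let $f$ be smooth. There is PAM at every date of every equilibrium of every market if and only if (A′), (B′) and (C) hold.*

**Example 3 (Sorting that requires stationarity).** Let $f(x,y)=2-\cosh(x-y)$. Then $f_1f_2\le0$ and $f_1/f_{12}=\tanh(y-x)$, so (A′) and (B′) hold. But $f_{12}=\cosh(x-y)$ is strictly log-submodular. Every steady state is assortative, and some non-stationary equilibria are not.

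The same is true of the increasing technology $f(x,y)=1+\sinh(1+x+y)$. Here $f$, $f_1$ and $f_2$ are log-convex functions of $x+y$, while $f_{12}$ is strictly log-concave in $x+y$.

**Remark 1.** For smooth $f$, Theorems 1 and 2 remain true if PAM is defined by the lattice property alone.

### 4.1 A Bound on Joint Outside Options

Fix an equilibrium, a date $t$ and a pair $(x,y)$. Define a discounted distribution of type $x$'s future match dates and partners by
$$K_\tau=\exp\Big\{-\int_t^\tau\big[1+b_s(M_s^X(x))\big]ds\Big\},\qquad Q(d\tau,dz)=K_\tau\,\mathbf 1\{z\in M_\tau^X(x)\}\,b_\tau(dz)\,d\tau .$$
Define $K'_\theta$ and $P(d\theta,dw)$ in the same way for type $y$. Both measures have mass at most one.

**Lemma 4 (Mimicking).** *For every type $w$ and date $\theta\ge t$,*
$$K_\theta V_\theta(w)\ge\int_{\{\tau>\theta\}}[f(w,z)-W_\tau(z)]\,Q(d\tau,dz),$$
*with equality for $w=x$. The symmetric statement holds for population $Y$.*

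The next lemma is the new ingredient. Draw one of $x$'s future partners and, independently, one of $y$'s. Whichever of the two is met first could have waited for the other. Their values of search must therefore cover what they would produce together.

**Lemma 5 (Joint outside options).** *For any output function,*
$$\iint f(w,z)\,dP\,dQ\le\int V_\theta(w)\,dP+\int W_\tau(z)\,dQ .$$

*Proof.* Since $-\dot K_\tau\ge K_\tau\, b_\tau(M_\tau^X(x))$, we have $K_\theta+Q(\tau<\theta)\le1$. Likewise $K'_\tau+P(\theta<\tau)\le1$.

Integrating Lemma 4 against $P$, and its counterpart against $Q$, gives
$$\iint_{\tau>\theta}f(w,z)\,dP\,dQ\le\int K_\theta V_\theta(w)\,dP+\int P(\theta<\tau)\,W_\tau(z)\,dQ,$$
$$\iint_{\theta>\tau}f(w,z)\,dP\,dQ\le\int K'_\tau W_\tau(z)\,dQ+\int Q(\tau<\theta)\,V_\theta(w)\,dP .$$
The set $\{\theta=\tau\}$ is null. Add the two inequalities and use $V,W\ge0$. ∎

To use this bound, add a null type $\varnothing$ to each side. Output and its derivatives are zero whenever one argument is $\varnothing$. The three conditions of Theorem 2 then combine into a single inequality.

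**Lemma 6 (Curvature inequality).** *Let $f$ be smooth and satisfy (A′), (B′) and (C). For $x,y\in[0,1]$ and $w,z\in[0,1]\cup\{\varnothing\}$,*

$$f_{12}(x,y)\,\big[f(x,y)-f(w,y)-f(x,z)+f(w,z)\big]\ge\big[f_1(x,y)-f_1(x,z)\big]\big[f_2(x,y)-f_2(w,y)\big]. \tag{8}$$

*The case of two null types uses only (A′), the case of one only (B′), and the case of none only (C).*

*Proof of sufficiency in Theorem 2.* Complete the partner-type marginals of $P$ and $Q$ to probability measures $\hat P$ and $\hat Q$ by placing the missing mass on $\varnothing$. Set
$$\sigma^X=f_1(x,y)-\int f_1(x,z)\,dQ,\qquad\sigma^Y=f_2(x,y)-\int f_2(w,y)\,dP .$$

Lemma 4 with $\theta=t$ gives $V_t(w)-V_t(x)\ge\int[f(w,z)-f(x,z)]\,dQ$. Combining this with (8), integrated against $\hat Q$, yields

$$f_{12}(x,y)\,[S_t(w,y)-S_t(x,y)]\le\sigma^X\,[f_2(w,y)-f_2(x,y)]\qquad\text{for all }w\in[0,1]. \tag{9}$$

The function $f_2(\cdot,y)$ is strictly increasing. Hence $S_t(w,y)>S_t(x,y)$ implies $\sigma^X(w-x)>0$. Symmetrically, $S_t(x,z)>S_t(x,y)$ implies $\sigma^Y(z-y)>0$. Since $(x,y)$ was arbitrary, surplus is single-peaked in each argument and matching sets are intervals.

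Next, the equality cases of Lemma 4, together with Lemma 5, give
$$\begin{aligned}S_t(x,y)&=f(x,y)-\int f(x,z)\,dQ-\int f(w,y)\,dP+\int W_\tau(z)\,dQ+\int V_\theta(w)\,dP\\&\ge\iint\big[f(x,y)-f(w,y)-f(x,z)+f(w,z)\big]\,d\hat P\,d\hat Q .\end{aligned}$$
Integrating (8) against $\hat P\otimes\hat Q$ therefore yields

$$f_{12}(x,y)\,S_t(x,y)\ge\sigma^X\sigma^Y. \tag{10}$$

If the lattice property fails, there is a pair with $S_t(x,y)<0$ and types $w\in M_t^Y(y)$, $z\in M_t^X(x)$ with $(w-x)(z-y)>0$. Then $\sigma^X\sigma^Y>0$, which contradicts (10). ∎

### 4.2 Why the Cross-Partial Matters

When (C) fails, there are partners $z_1<y<z_2$ and weights $q_1,q_2$ for which $f(\cdot,y)-q_1f(\cdot,z_1)-q_2f(\cdot,z_2)$ has a dip. Appendix B.2 builds a market in which side $X$ expects two future cohorts of partners. The more attractive cohort arrives first, so agents near the dip accept both, and their outside options load on $z_1$ and $z_2$ with these weights. An earlier round of search raises $y$'s outside option to a level that cuts through the dip. Type $y$ then accepts partners on both sides of a type that she rejects.

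### 4.3 Match-Specific Shocks

Bonneton and Sandmann (2026) add an i.i.d. shock $\xi$ to output upon meeting. The shock has a finite mean and a positive continuous density on the interior of a support $[\underline\xi,\infty)$, with $\underline\xi<-\max f$. In (2) and (3), $S_+$ is replaced by $G(S)=\mathbb E[(S+\xi)_+]$, and the probability of matching is strictly increasing in surplus. Their Proposition 2 derives single-peaked match probabilities from the Shimer–Smith conditions. Here (C) cannot be dropped, even in steady state.

**Proposition 3 (Single-peaked match probabilities).** *Let $f$ be smooth. Match probabilities are single-peaked in each argument in every steady state, for every market and shock distribution, if and only if (B′) and (C) hold. In that case they are single-peaked at every date of every equilibrium.*

## 5 Discussion

Each condition in the Shimer–Smith theorem now has a separate role. Given supermodularity, the condition on marginal products keeps steady-state matching sets convex. Log-supermodularity of output, which weakens their boundary condition, orients those sets. The condition on the cross-partial is needed only when outside options can mix partners ranked on both sides of a given type who is herself rejected. Changing search pools allow such mixtures to open holes, and shocks make the resulting dips visible in match probabilities.

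The results have three limits. First, they concern sorting in all markets, and a particular market may sort under weaker conditions. Second, necessity uses the freedom to choose the two pools independently. In the one-population model our conditions remain sufficient, but we do not claim that they are necessary. Third, Theorem 2 assumes smooth output, and its counterexamples use a time-varying meeting rate as well as time-varying entry.

## References

Atakan, A. (2006). Assortative matching with explicit search costs. *Econometrica* 74, 667–680.

Atakan, A., Richter, M. and Tsur, M. (2024). Efficient investment, search, and sorting in matching markets. Working paper.

Becker, G. (1973). A theory of marriage: Part I. *Journal of Political Economy* 81, 813–846.

Bonneton, N. and Sandmann, C. (2025). Non-stationary search and assortative matching. CRC TR 224 Discussion Paper 465.

Bonneton, N. and Sandmann, C. (2026). Search and matching without reciprocity. arXiv:2610.24230.

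Chade, H., Eeckhout, J. and Smith, L. (2017). Sorting through search and matching models in economics. *Journal of Economic Literature* 55, 493–544.

Eeckhout, J. and Kircher, P. (2010). Sorting and decentralized price competition. *Econometrica* 78, 539–574.

Figalli, A., Kim, Y.-H. and McCann, R. (2011). When is multidimensional screening a convex program? *Journal of Economic Theory* 146, 454–478.

Shimer, R. and Smith, L. (2000). Assortative matching and search. *Econometrica* 68, 343–369.

Smith, L. (2006). The marriage model with search frictions. *Journal of Political Economy* 114, 1124–1144.

## Appendix A. Steady States: Which Technologies Sort?

### A.1 Pools as Primitives

**Proof of Lemma 1.** We allow any non-negative, non-decreasing, 1-Lipschitz function $G$ in place of $s\mapsto s_+$, which also covers Section 4.3. For bounded measurable $W$, let $T_bW(x)$ be the unique solution $v$ of
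$$v=\int G\big(f(x,z)-W(z)-v\big)\,b(dz).$$
If $f(x,\cdot)-W$ changes by at most $\epsilon$, and the solution rises by $d>0$, then $d\le|b|(\epsilon-d)_+$. Thus the solution moves by at most $\epsilon|b|/(1+|b|)$. It follows that $T_bW$ is continuous and that $T_b$ is a contraction in the sup norm. Define $T_a$ symmetrically. System (3) says that $(V,W)$ is the fixed point of the contraction $(V,W)\mapsto(T_bW,T_aV)$, so it has a unique solution, which is continuous.

Let $b_n\to b$ weakly and let $W$ be continuous. The difference between the two sides of the equation for $v$ has slope at least one in $v$. Hence
$$|T_{b_n}W(x)-T_bW(x)|\le\Big|\int G\big(f(x,z)-W(z)-T_bW(x)\big)\,(b_n-b)(dz)\Big| .$$
As $x$ varies, the integrands form a compact subset of $C[0,1]$, so the right side tends to zero uniformly. The same holds for $T_{a_n}$. The contraction moduli stay bounded away from one, so the fixed points converge uniformly.

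Finally, given positive continuous densities and any $\lambda>0$, recover $\mu^X,\mu^Y$ from $a,b$ and set entry equal to exit. ∎

### A.2 Smooth Output

**Proof of Lemma 2.** A smooth $f$ is supermodular, and $\partial_x\partial_y\log f\ge0$ on the open square is (A′). For (B), it suffices to treat the first function. Write $\phi=f_1/f_{12}$.

*(B′) implies (B).* By reversal, take $z\ge y$. Suppose that $f_1(x_2,y)>qf_1(x_2,z)$ and let $x_1<x_2$. Since $f_1(x_2,z)\ge f_1(x_2,y)$ and $q<1$, we have $f_1(x_2,y)>0$. Hence $\phi(x_1,v)\ge\phi(x_2,v)>0$ for all $v\ge y$, and
$$\log\frac{f_1(x_1,z)}{f_1(x_1,y)}=\int_y^z\frac{dv}{\phi(x_1,v)}\le\int_y^z\frac{dv}{\phi(x_2,v)}=\log\frac{f_1(x_2,z)}{f_1(x_2,y)} .$$
Thus $f_1(x_1,y)>qf_1(x_1,z)$. If the derivative of $f(\cdot,y)-qf(\cdot,z)$ is positive at one point, it is positive at all lower points. The function is therefore single-peaked.

*(B) implies (B′).* Suppose that $\phi(x_1,y)<c<\phi(x_2,y)$ with $x_1<x_2$. We may take $y$ interior and $c\ne0$. The function $f(\cdot,y)-cf_2(\cdot,y)$ has derivative $f_{12}(\phi-c)$, which is negative at $x_1$ and positive at $x_2$, so it has a dip. As $\epsilon\to0$ with the sign of $c$, it is the pointwise limit of
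$$(1+c/\epsilon)\,\big[f(\cdot,y)-qf(\cdot,y+\epsilon)\big],\qquad q=\frac{c/\epsilon}{1+c/\epsilon}\in(0,1).$$
For small $\epsilon$ this function also has a dip, contrary to (B). ∎

**Comparison with Shimer and Smith (2000).** Let $f$ be smooth. Letting $y_2\downarrow y_1$ in the log-supermodularity inequality for $f_1$ shows that $\phi$ is non-increasing in $x$. With the symmetric condition on $f_2$, this is (B′).

Now fix $(x,y)$ and let $c=\phi(x,y)$. The derivative of $w\mapsto f(w,y)-cf_2(w,y)$ is $f_{12}(w,y)[\phi(w,y)-c]$. By (B′),

$$f(x,y)-cf_2(x,y)\ge f(w,y)-cf_2(w,y)\qquad\text{for all }w\in[0,1]. \tag{11}$$

Their boundary condition is $f_2(0,y)\le0\le f_2(1,y)$. Taking $w=0$ if $c\ge0$, and $w=1$ otherwise, makes the right side of (11) non-negative. This gives (A′).

### A.3 Necessity

**Proof of necessity in Theorem 1.** We exhibit violations of PAM, consisting of strict inequalities for surplus at three pairs, for pools $a=A\delta_w$ and $b=B\delta_z$. By Lemma 1, each violation persists in steady states with positive continuous densities. For these pools, (3) reduces to (1) with $p=B/(1+B)$ and $q=A/(1+A)$, and
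$$V(w)=\frac{p(1-q)}{1-pq}f(w,z),\qquad W(z)=\frac{q(1-p)}{1-pq}f(w,z).$$
By continuity, any failure of (A) or (B) occurs at interior types.

*Step 1: supermodularity.* Suppose that a rectangle $x_1<x_2$, $y_1<y_2$ has cross-difference $\Delta<0$. Cross-differences add under subdivision, so we may take the rectangle small enough that $f>F/2$ on it, where $F=f(x_1,y_1)$.

Let $(w,z)=(x_1,y_1)$ and $p=q$. Then $V(x_1)=W(y_1)=pF/(1+p)<F/2$. Hence
$$S(x_2,y_1)=(1-p)[f(x_2,y_1)-W(y_1)]>0,$$
and likewise $S(x_1,y_2)>0$. But $S(x_2,y_2)\to\Delta<0$ as $p\to1$. The lattice property fails for $p$ close to one.

*Step 2: log-supermodularity.* Suppose that $x_1<x_2$, $y_1<y_2$ and $r_1<r_2$, where $r_i=f(x_i,y_1)/f(x_i,y_2)$. Set $q=0$, so that $S(x,y)=f(x,y)-pf(x,z)$.

If $r_1<1$, take $z=y_2$ and $r_1<p<\min\{r_2,1\}$. Then $S(x_1,y_1)<0$. If $r_1\ge1$, take $z=y_1$ and $1/r_2<p<1/r_1$. Then $S(x_2,y_2)<0$. In both cases $S(x_1,y_2)>0$ and $S(x_2,y_1)>0$, so the lattice property fails.

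*Step 3: condition (B).* By Step 1, assume that $f$ is supermodular. By symmetry between the populations, suppose that $h=f(x,\cdot)-qf(w,\cdot)$ has a dip at $y_1<y_2<y_3$. Perturbing and reversing if necessary, take $q\in(0,1)$ and $w>x$. Choose $z\in(y_1,y_2)$ with $h(y_2)<h(z)<h(y_3)$.

Let $p\to1$. Then $W(z)\to0$, so $S(x,z)=(1-p)[f(x,z)-W(z)]>0$ for $p$ close to one. Moreover,
$$S(x,y)\longrightarrow\min\{h(y)-h(z),\ f(x,y)-f(x,z)\}.$$
At $y_2$ this limit is negative. At $y_3$ it is positive, because supermodularity gives
$$0<h(y_3)-h(z)\le(1-q)[f(x,y_3)-f(x,z)].$$
Thus $M^X(x)$ contains $z$ and $y_3$ but not $y_2$. ∎

## Appendix B. Sorting Outside the Steady State

### B.1 Mimicking and Curvature

**Proof of Lemma 4.** By (2), $V_\tau(w)$ is locally absolutely continuous in $\tau$, and
$$\dot V_\tau(w)=V_\tau(w)-\int S_\tau(w,z)_+\,db_\tau\le V_\tau(w)-\int_{M_\tau^X(x)}S_\tau(w,z)\,db_\tau ,$$
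with equality for $w=x$. Hence
$$\frac{d}{d\tau}\big[K_\tau V_\tau(w)\big]\le-K_\tau\int_{M_\tau^X(x)}[f(w,z)-W_\tau(z)]\,db_\tau .$$
Integrate from $\theta$ to infinity, using that $V$ is bounded and $K_\tau\to0$. ∎

**Proof of Lemma 6.** For $w=z=\varnothing$, inequality (8) is (A′). For $z=\varnothing$ and $w\in[0,1]$, it is (11) multiplied by $f_{12}(x,y)$. The case $w=\varnothing$, $z\in[0,1]$ is symmetric.

For $w,z\in[0,1]$, the left side of (8) minus the right side equals the oriented integral
$$\int_x^w\!\!\int_y^z\big[f_{12}(x,y)f_{12}(u,v)-f_{12}(u,y)f_{12}(x,v)\big]\,dv\,du .$$
By (C), the integrand weakly has the sign of $(u-x)(v-y)$. The integral is therefore non-negative. ∎

### B.2 Necessity

**Proof of necessity in Theorem 2.** Steady states are equilibria, so (A′) and (B′) are necessary by Theorem 1 and Lemma 2. Assume that they hold and that (C) fails.

*Step 1: a dip.* There are interior $x_1<x_2$ for which $f_{12}(x_2,v)/f_{12}(x_1,v)$ is not non-decreasing in $v$. This ratio is the slope of the increasing curve $v\mapsto(f_1(x_1,v),f_1(x_2,v))$, so the curve is not convex. Hence there are interior $z_1<y<z_2$ and a strict convex combination of $z_1,z_2$ under which the mean of $f_1(x_1,\cdot)$ equals $f_1(x_1,y)$, while the mean of $f_1(x_2,\cdot)$ is below $f_1(x_2,y)$.

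Shift a little weight toward $z_2$, and then scale both weights down slightly. This gives $q_1,q_2>0$ with $q_1+q_2<1$ such that
$$h=f(\cdot,y)-q_1f(\cdot,z_1)-q_2f(\cdot,z_2)\quad\text{satisfies}\quad h'(x_1)<0<h'(x_2).$$
This step uses only the failure of (C).

*Step 2: locating the dip.* Moving a further weight $c$ from $z_1$ to $z_2$ subtracts from $h$ the product of $c$ and the strictly increasing function $f(\cdot,z_2)-f(\cdot,z_1)$. For $c<c'$, every minimizer on $[x_1,x_2]$ under $c$ lies weakly below every minimizer under $c'$. The minimizer is therefore unique for all but countably many $c$. We may thus assume that $h$ has a unique minimizer $\hat x$ on $[x_1,x_2]$. It is interior, so $h'(\hat x)=0$.

Take (8) at $(\hat x,y)$ with $w=\varnothing$, which requires only (A′) and (B′). Average it over $z_1,z_2,\varnothing$ with weights $q_1,q_2,1-q_1-q_2$. This gives
$$f_{12}(\hat x,y)\,h(\hat x)\ge h'(\hat x)\,f_2(\hat x,y)=0,$$
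so $h(\hat x)\ge0$.

Relabel $(z_1,q_1)$ and $(z_2,q_2)$, if necessary, so that $f(\hat x,z_1)\ge f(\hat x,z_2)$. Set $p_1=q_1$ and $p_2=q_2/(1-q_1)<1$. Choose $x_-<\hat x<x_+$ in $[x_1,x_2]$, close enough to $\hat x$ that $f(\cdot,z_1)>p_2f(\cdot,z_2)$ on $[x_-,x_+]$. Finally, choose $\ell$ with
$$0\le h(\hat x)<\ell<\min\{h(x_-),h(x_+)\},$$
and set $p_0=\ell/h(x_+)\in(0,1)$.

*Step 3: three rounds of search.* An *$X$-round* with parameters $(z,p)$ replaces $V$ by $V+pS(\cdot,z)_+$ and leaves $W$ unchanged. A *$Y$-round* with parameters $(w,p)$ replaces $W$ by $W+pS(w,\cdot)_+$ and leaves $V$ unchanged.

Start from $V=W=0$ and work backward in time. Apply the $X$-round $(z_2,p_2)$, then the $X$-round $(z_1,p_1)$, and then the $Y$-round $(x_+,p_0)$. On $[x_-,x_+]$ the result is
$$V=q_1f(\cdot,z_1)+q_2f(\cdot,z_2),\qquad W(y)=p_0h(x_+)=\ell .$$
Thus $S(\cdot,y)=h-\ell$ on this interval, and

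$$S(x_-,y)>0,\qquad S(\hat x,y)<0,\qquad S(x_+,y)>0. \tag{12}$$

*Step 4: an equilibrium that approximates the rounds.* Let $\lambda_t=0$ outside the windows $[0,\epsilon]$, $[2\epsilon,3\epsilon]$ and $[4\epsilon,5\epsilon]$. In window $j$, let the effective pools be constant and equal to $(A_j,B_j)/\epsilon$, where $A_j,B_j$ are measures with positive continuous densities.

Any such path is generated by a market. Choose the meeting rates in successive windows small enough that the implied densities $\mu^X,\mu^Y$ increase pointwise from each window to the next, and let them grow linearly between windows. Values vanish after date $5\epsilon$. Before that date, (2) is a backward differential equation on $C[0,1]^2$ with a Lipschitz right-hand side, so it has a unique solution. Set entry equal to the growth of the pool plus exit, which is non-negative. This defines an equilibrium.

Within window $j$, in backward time rescaled to $[0,1]$, values satisfy
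$$\dot V(x)=-\epsilon V(x)+\int S(x,z)_+\,B_j(dz),\qquad\dot W(y)=-\epsilon W(y)+\int S(w,y)_+\,A_j(dw).$$
Let $\epsilon\to0$ and let $(A_j,B_j)$ converge weakly to $(0,\beta\delta_z)$. The right-hand sides are uniformly Lipschitz and converge uniformly on compact subsets of $C[0,1]^2$. By Gronwall's inequality, solutions converge uniformly to the solution of
$$\dot V=\beta S(\cdot,z)_+,\qquad\dot W=0 .$$
Over one unit of time, this is the $X$-round $(z,1-e^{-\beta})$. The limit $(\beta\delta_w,0)$ gives the $Y$-round $(w,1-e^{-\beta})$ in the same way. Between windows, values are multiplied by $e^{-\epsilon}\to1$.

Choose the last, middle and first windows to approximate the three rounds of Step 3, in that order. Date-zero surplus then satisfies the strict inequalities (12), so $M_0^Y(y)$ is not an interval. ∎

**Proof of Remark 1.** Steps 1 and 2 of Appendix A.3 already violate the lattice property. Up to interchanging the populations, the other two constructions produce (12) at an interior type $y$ at which $W$ is differentiable.

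Let $(x_L,x_R)$ be the component of $\{x:S(x,y)<0\}$ that contains $\hat x$. Surplus with $y$ vanishes at both endpoints. Since $f_{12}>0$, the derivative $\partial_yS(\cdot,y)$ cannot vanish at both. One endpoint therefore has positive surplus with some $y'\ne y$, and by continuity so does some $x\in(x_L,x_R)$.

If $y'>y$, the pairs $(x,y')$ and $(x_+,y)$ belong to $M$ but their meet $(x,y)$ does not. If $y'<y$, the pairs $(x,y')$ and $(x_-,y)$ belong to $M$ but their join does not. All these inequalities are strict, so they survive the approximations. ∎

### B.3 Match-Specific Shocks

**Proof of Proposition 3.** Match probabilities are single-peaked if and only if surplus is.

*Sufficiency.* Lemma 1 of Bonneton and Sandmann (2026) states that, for every date $t$ and type $x$, there is a non-negative measure $Q$ on $[0,1]$ with $|Q|<1$ such that
$$V_t(w)-V_t(x)\ge\int[f(w,z)-f(x,z)]\,Q(dz)\qquad\text{for all }w,$$
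and symmetrically for $Y$. The derivation of (9) uses only this inequality and the cases of (8) with $w\ne\varnothing$, which follow from (B′) and (C). As before, (9) and its counterpart make surplus single-peaked.

*Necessity.* Suppose that (B′) or (C) fails. By Lemma 2, or by Step 1 of Appendix B.2, and up to interchanging the populations, there are a type $y$ and a measure $Q$ with $|Q|\in(0,1)$ such that $h=f(\cdot,y)-\int f(\cdot,z)\,dQ$ has a dip.

Fix $c>\max f$ and let $\xi+c$ be exponential with mean $\sigma$. Then $G(s)=\sigma e^{(s-c)/\sigma}$ for $s\le c$. Define $v>0$ by $v/(1+v)=|Q|$, and take $a=0$ and $b=ve^vQ/|Q|$. Then $W=0$, and $u=V(x)/\sigma$ solves
$$ue^u=\int e^{(f(x,z)-c)/\sigma}\,b(dz)=ve^v\Big[1+\frac1{\sigma|Q|}\int[f(x,z)-c]\,dQ+O(\sigma^{-2})\Big].$$
Expanding around $u=v$ gives
$$V(x)=\sigma v+\int[f(x,z)-c]\,dQ+O(\sigma^{-1}),$$
uniformly in $x$. Thus $S(\cdot,y)$ equals $h$ plus a constant plus $O(\sigma^{-1})$, and it has a dip for large $\sigma$. By Lemma 1, proved above for general $G$, the dip persists in steady states with positive continuous densities. ∎
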